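\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\phi}{\varphi}
\def\bar{\overline}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\FN}{F_N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cv}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Long turns and the number fields of free group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every rank $N\geq 3$, the fields generated by the
stretch factors of fully irreducible outer automorphisms of $\FN$.
They are exactly the real number fields of degree at most $3N-4$.
\end{abstract}

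\maketitle

\section{Introduction}

An outer automorphism $\phi$ of the free group $\FN$ is {\em iwip}, or
{\em fully irreducible}, if none of its positive powers preserves the
conjugacy class of a non-trivial proper free factor. Bestvina and
Handel \cite{BH} showed that such a $\phi$ is represented by a train
track map with primitive transition matrix. The spectral radius
$\lambda(\phi)>1$ of this matrix depends only on $\phi$ and is called
its {\em stretch factor}. It is an algebraic integer, and one would
like to know which algebraic degrees, and more precisely which fields
$\Q(\lambda(\phi))$, occur in a given rank.

We answer both questions. The automorphisms come from a family of
train track maps, the {\em tour maps} of \S\ref{sec:tours}, whose
eigenvalues can be prescribed, and whose irreducibility we prove with
the {\em long turns} of Coulbois and Lustig \cite{CL}.

\begin{thm}\label{thm:fields}
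Let $N\geq 3$ and let $K\subset\R$ be a number field. There is an iwip
automorphism $\phi\in\Out(\FN)$ with $\Q(\lambda(\phi))=K$ if and only
if
\[
[K:\Q]\leq 3N-4 .
\]
In particular, the algebraic degrees of the stretch factors of iwip
elements of $\Out(\FN)$ are exactly $1,2,\ldots,3N-4$.
\end{thm}

Recall that a {\em Pisot unit} is a real algebraic unit $\lambda>1$
whose other conjugates all have modulus less than $1$. Every real
number field other than $\Q$ is generated by such a number, and the
main part of Theorem~\ref{thm:fields} is the following more precise
statement.

\begin{thm}\label{thm:pisot}
Let $N\geq 3$ and let $\lambda$ be a Pisot unit of degree at most
$3N-4$. There is an integer $k_0\geq 1$ such that for every positive
multiple $k$ of $k_0$ some $\phi\in\Out(\FN)$ has the following
properties:
\begin{enumerate}
\item $\phi$ is iwip and $\lambda(\phi)=\lambda^k$.
\item $\phi$ has a train track representative without periodic INPs,
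and its stable index list consists of $2N-3$ entries $\frac12$.
\end{enumerate}
\end{thm}

If the rank is allowed to vary, Thurston \cite{Th14} (see also
\cite{DDH}) proved that the expansion constants of ergodic train track
representatives are the weak Perron numbers. In his construction the
rank depends on the number. In fixed rank, the upper bound $3N-4$ for
the degree follows from work of Gaboriau and Levitt \cite{GL}; we
recall this in \S\ref{sec:rank}. Individual examples are known, such
as one of degree $5$ in rank $3$ \cite{AHLP}, but we know of no
earlier determination of the possible degrees, or of the fields, in
every rank.

For a closed orientable surface of genus $g$ the question of degrees
goes back to Thurston's bound $6g-6$ \cite{Th88}. It was settled by
Strenner \cite{Str}: the degrees of pseudo-Anosov stretch factors are
the even numbers in $[2,6g-6]$ and the odd numbers in $[3,3g-3]$.
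Pankau \cite{Pan} realized a power of every Salem number, on a surface
which depends on the number. Theorem~\ref{thm:fields} contains the
free group counterpart of Strenner's theorem, and prescribes the field
as well as the rank.

To reach degree $3N-4$ we use graphs with $3N-4$ edges and a single
illegal turn, like those that underlie the principal automorphisms of
\cite{AKP}. On such a graph only two edges can be folded at any given
moment. We let one end of a loop edge travel through the whole graph,
and each other edge is slid at the moment when that end first reaches
it. The resulting eigenvalue equation is affine in $3N-5$ independent
integer parameters. Adjusting a characteristic polynomial in this way
is the pole shifting of control theory \cite{Son}, and Pisot numbers
have been used in a related manner for the Jacobi--Perron algorithm
\cite{PD}. What has to be added here is that the required parameters
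are both integral and positive, see \S\ref{sec:eigen} and
\S\ref{sec:factory}.

It remains to exclude periodic INPs for all values of the parameters.
In \cite{CL,CL2} this is done by composing with an extra {\em
legalizing} map, which would change the eigenvalues. We use instead
the observation of \cite{CL} that one legalizing factor makes a whole
product legalizing, and we show in \S\ref{sec:legalizing} that the
last two slides of a tour map already form such a factor.

\section{Notation and conventions}\label{sec:notation}

Graphs are finite and connected. The reverse of an oriented edge or
path $\gamma$ is written $\bar\gamma$, and $o(e)$ is the initial
vertex of the edge $e$. An {\em occurrence} of $e$ in a path is
understood with the given orientation. A path {\em avoids} $e$ if
neither $e$ nor $\bar e$ occurs in it. The {\em crossing vector}
$\cv\gamma$ records how often $\gamma$ crosses each unoriented edge.
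The {\em transition matrix} $M(f)$ of a graph map $f$ has the columns
$\cv{f(e)}$, so that $M(g\circ f)=M(g)M(f)$.

We use the terminology of \cite{CL}. A {\em gate structure} partitions
the oriented edges issuing from each vertex into {\em gates}. A turn
$(e,e')$ is {\em legal} if $e$ and $e'$ lie in different gates, and a
path is legal if it crosses only legal turns. A {\em train track
morphism} maps edges to non-trivial legal paths and legal turns to
legal turns. For a train track morphism $f:\Gamma\to\Gamma$, the {\em
gate-Whitehead-graph} at a vertex $v$ has the gates at $v$ as
vertices. Two gates are joined if some path $f^k(e)$, with $k\geq1$,
crosses a turn between them.

A {\em periodic INP} is a reduced concatenation of two non-trivial
legal paths which some positive power of $f$ fixes up to homotopy
relative to the endpoints. For the stable index list, which appears
only in Theorem~\ref{thm:pisot}~(2), see \cite[\S1]{CL}.

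\section{A criterion for irreducibility}\label{sec:criterion}

Everything in this section is taken from \cite{CL}.

\begin{defn}
(1) A {\em long turn} is a pair of non-trivial legal edge paths, its
{\em branches}, with the same initial vertex and different first
edges. It is {\em legal} or {\em illegal} according to the turn formed
by these edges.

\smallskip\noindent
(2) Let $f:\Gamma\to\Gamma'$ be a train track morphism. A long turn is
{\em $f$-long} if neither of the images of its branches is an initial
subpath of the other. Its {\em $f$-image} is then the long turn left
after deleting the maximal common initial subpath of these images.

\smallskip\noindent
(3) The map $f$ is {\em legalizing} if every illegal $f$-long turn has
a legal $f$-image.
\end{defn}

\begin{lem}[{\cite[\S5]{CL}}]\label{lem:CL}
Let $f$ and $g$ be composable train track morphisms.
\begin{enumerate}
\item A long turn is $(g\circ f)$-long if and only if it is $f$-long
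and its $f$-image is $g$-long. Its $(g\circ f)$-image is then the
$g$-image of its $f$-image.
\item Legal long turns have legal images.
\item If one of $f$ and $g$ is legalizing, then so is $g\circ f$.\qed
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:criterion}
Let $\Gamma$ be a graph of rank $N\geq3$ with three gates at each
vertex. Let $f:\Gamma\to\Gamma$ be a train track morphism and a
homotopy equivalence which permutes the vertices. Assume:
\begin{enumerate}
\item $M(f)$ is primitive,
\item all gate-Whitehead-graphs of $f$ are connected, and
\item $f$ is legalizing.
\end{enumerate}
Then $f$ has no periodic INP and represents an iwip automorphism
$\phi$. The stretch factor of $\phi$ is the spectral radius of $M(f)$,
and its stable index list has one entry $\frac12$ for each vertex of
$\Gamma$.
\end{prop}

\begin{proof}
Since $f$ is legalizing and all vertices are periodic, the given gate
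structure is the intrinsic one of $f$ \cite[Lemma~5.9 and
Remark~5.10]{CL}. The map $f$ is expanding and all its powers are
legalizing, so there is no periodic INP \cite[Corollary~6.5]{CL}.
Together with (1) and (2) this implies that $\phi$ is iwip, by the
criterion of J\"ager and Lustig \cite{JL} in the form of
\cite[Proposition~4.2]{CL}. The index list is given by
\cite[Corollary~8.5]{CL}.
\end{proof}

\section{Slides and tours}\label{sec:tours}

Fix $N\geq 3$ and put $m=N-2$. Let $H$ be the following graph. It
contains a circle with vertices $p_0,\ldots,p_{2m}$ and edges
$h_1,\ldots,h_{2m+1}$, where $h_i$ runs from $p_{i-1}$ to $p_i$ and
$p_{2m+1}=p_0$. In addition, for $1\leq i\leq m$ there is a chord
$c_i$ from $p_i$ to $p_{m+i}$. Thus $H$ has rank $N-1$, it has $2N-3$
vertices, and the number of its edges is
\[
r:=3N-5 .
\]
The vertex $p_0$ has valence $2$ and all others have valence $3$.

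For an oriented edge $e$ of $H$, let $\Gamma(e)$ be the graph obtained
from $H$ by adding an edge $x$ from $o(e)$ to $p_0$. We declare
$\{x,e\}$ to be a gate and all other gates to be singletons. Then
$\Gamma(e)$ has rank $N$ and three gates at every vertex, and $(x,e)$
is its only non-degenerate illegal turn. We put $\Gamma=\Gamma(h_1)$;
in this graph $x$ is a loop.

\begin{defn}\label{def:slides}
(1) Let $\eta e'$ be a reduced path in $H$, where $e'$ is an edge and
$\eta$ starts with $e$. The {\em slide}
$S_\eta:\Gamma(e)\to\Gamma(e')$ is the identity on $H$ and maps $x$ to
$\eta x$.

\smallskip\noindent
(2) A {\em detour} for $e$ is a reduced path in $H$, possibly trivial,
which runs from $p_0$ to $o(e)$ and avoids $e$. Let
$\omega=x\alpha_1x\alpha_2\cdots x\alpha_n$, where $n\geq1$ and the
$\alpha_i$ are detours for $e$. The {\em slide}
$T_\omega:\Gamma(e)\to\Gamma(e)$ maps $e$ to $\omega e$ and fixes the
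other edges.
\end{defn}

\begin{lem}\label{lem:slides}
Slides are homotopy equivalences and train track morphisms, and they
fix every vertex.
\end{lem}

\begin{proof}
Homotopy inverses are given by $x\mapsto\bar\eta x$ and
$e\mapsto\bar\omega e$. In each graph, label the gate $\{\bar x\}$ by
$\bar x$, and label every other gate by the oriented edge of $H$ which
it contains. Slides preserve these labels, so they map legal turns to
legal turns. The path $\eta x$ is legal because $\eta e'$ is reduced.
The path $\omega e$ is legal because $\{\bar x\}$ is a gate and no
detour ends with $\bar e$.
\end{proof}

\begin{defn}\label{def:tour}
Let $\gamma$ be a reduced path in $H$ which starts with $h_1$, ends
with $h_{2m+1}$ and crosses every edge. Let $e_1=h_1,e_2,\ldots,e_r$
be the edges of $H$, ordered and oriented according to their first
crossing by $\gamma$. Write $\gamma=\gamma_1\cdots\gamma_r$, where
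$\gamma_j$ starts with the first occurrence of $e_j$. We call $\gamma$
a {\em tour} if $\gamma_r$ contains every reduced path of length $3$
in $H$. We put
\[
\pi_j=\gamma_1\cdots\gamma_{j-1}
\qquad\text{and}\qquad
w=(w_1,\ldots,w_r)=\cv\gamma ,
\]
where vectors in $\R^r$ are indexed by $e_1,\ldots,e_r$.
\end{defn}

Since $H$ has no vertex of valence $1$ and is not a circle, any two
reduced paths in $H$ can be joined to a reduced path. We may therefore
fix a reduced path $\tau$ which starts with $h_1$, ends with
$h_{2m+1}$ and contains every reduced path of length $3$. Our tours
will be obtained by appending $\tau$ to a closed path that crosses all
edges.

The path $\pi_j$ is a detour for $e_j$. We compare the other detours
to it.

\begin{defn}\label{def:tourmap}
Let $\gamma$ be a tour.

\smallskip\noindent
(1) A {\em drift} for $e_j$ is a vector
\[
\delta_j=\sum_{i=1}^{l}\big(\cv{\alpha_i}-\cv{\pi_j}\big)\in\Z^r ,
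\]
where $l\geq0$ and the $\alpha_i$ are detours for $e_j$. We write
$\delta_j(i)$ for its $i$-th coordinate; note that $\delta_j(j)=0$.
Sums of drifts for $e_j$ are drifts for $e_j$. For every integer
$n_j\geq\max(l,1)$ the loop
$\omega_j=x\alpha_1\cdots x\alpha_l\,(x\pi_j)^{n_j-l}$ in
$\Gamma(e_j)$ satisfies
\begin{equation}\label{eq:omega}
\cv{\omega_j}=n_j\cv{x\pi_j}+\delta_j .
\end{equation}

\smallskip\noindent
(2) Given drifts $\delta_1,\ldots,\delta_r$ and such {\em
multiplicities} $n_1,\ldots,n_r$, the associated {\em tour map} is
\[
f=S_{\gamma_r}\circ T_{\omega_r}\circ\cdots\circ
S_{\gamma_1}\circ T_{\omega_1}:\Gamma\to\Gamma .
\]
Here $S_{\gamma_j}$ maps $\Gamma(e_j)$ to $\Gamma(e_{j+1})$, with
$e_{r+1}=h_1$.
\end{defn}

Thus, once a tour and drifts are fixed, all sufficiently large
integers $n_1,\ldots,n_r$ can be used as multiplicities, independently
of each other.

\section{Tour maps are legalizing}\label{sec:legalizing}

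\begin{lem}\label{lem:legalizing}
For every tour map, the factor $S_{\gamma_r}\circ T_{\omega_r}$ is
legalizing.
\end{lem}

\begin{proof}
Write $e=e_r$, $\eta=\gamma_r$ and $\omega=\omega_r$. Consider a long
turn which is $(S_\eta\circ T_\omega)$-long. By Lemma~\ref{lem:CL} we
may assume that its $T_\omega$-image is illegal, and we have to show
that the $S_\eta$-image of the latter is legal.

The $T_\omega$-image has branches $x\beta$ and $e\beta'$. In the
$T_\omega$-image of any path, each occurrence of $e$ is immediately
preceded by $\omega$. As $\omega$ contains $x$ and avoids $e$, any two
occurrences of $e$ in $e\beta'$ are separated by an occurrence of $x$.
Let $\theta$ be the maximal initial subpath of $e\beta'$ contained in
$H$. Then $e$ occurs in $\theta$ only as the first edge.

The path $S_\eta(x\beta)$ begins with $\eta x$. The path
$S_\eta(e\beta')$ is equal to $\theta$, or begins with $\theta\bar x$,
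or begins with $\theta\eta x$. We claim that it does not begin with
$\eta$. Since no two vertices of valence $2$ in $H$ are adjacent, at
least two reduced paths of length $3$ start with $e$, and $\eta$
contains both. In particular $e$ occurs twice in $\eta$, which settles
the first two cases. In the third case, if $\eta$ were an initial
subpath of $\theta\eta$, it would be an initial subpath of
$\theta\theta\theta\cdots$. But there all occurrences of $e$ are
followed by the same two edges. This proves the claim.

Hence the two images separate within their first $|\eta|$ edges, and
none of these edges is $x$. Every non-degenerate illegal turn of
$\Gamma$ involves $x$, so the image long turn is legal.
\end{proof}

\begin{prop}\label{prop:iwip}
Every tour map satisfies the hypotheses of
Proposition~\ref{prop:criterion}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:slides}, a tour map $f$ is a train track morphism
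and a homotopy equivalence which fixes all vertices. It is legalizing
by Lemmas~\ref{lem:legalizing} and \ref{lem:CL}~(3).

Since $\pi_j$ avoids $e_j$, we have $f(x)=\gamma x$, which crosses
every edge. Every $f(e_j)$ crosses $x$, so $M(f)^2$ is positive.

The path $\gamma$ crosses all non-degenerate turns of $H$. This
connects any two gates at a common vertex, apart from the gate
$\{\bar x\}$ at $p_0$. The path $f(h_1)$ contains $x$ followed by
another edge, which connects $\{\bar x\}$ to a second gate.
\end{proof}

\section{The eigenvalues of a tour map}\label{sec:eigen}

Fix a tour and drifts $\delta_1,\ldots,\delta_r$. Draw an arrow
$j\to i$ whenever $\delta_j(i)\neq0$. We call the drifts {\em acyclic}
if these arrows form no directed cycle. In this case the equations
\begin{equation}\label{eq:P}
P_i=w_i+u\sum_{j<i}\delta_j(i)P_j+(u-1)\sum_{j>i}\delta_j(i)P_j
\qquad(1\leq i\leq r)
\end{equation}
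define polynomials $P_i\in\Z[u]$ recursively. The degree of $P_i$ is
at most the length of the longest directed path ending at $i$. The
$P_i$ do not depend on the multiplicities.

\begin{lem}\label{lem:eigen}
Let $f$ be a tour map with acyclic drifts and multiplicities $n_j$. A
complex number $t\neq1$ is an eigenvalue of $M(f)$ if and only if
\begin{equation}\label{eq:eigen}
t-1=u\sum_{j=1}^r n_jP_j(u),\qquad\text{where } u=\frac{t}{t-1}.
\end{equation}
\end{lem}

\begin{proof}
We follow a vector $\xi\cv x+Y$, with $Y\in\mathbb C^r$, through the
transition matrices of the successive slides. Just before
$T_{\omega_j}$ is applied, write it as $\xi_j\cv{x\pi_j}+Y_j$ with
$Y_j\in\mathbb C^r$. Thus $\xi_1=\xi$ and $Y_1=Y$. Since $\pi_j$
avoids $e_j$, the $e_j$-coordinate of this vector is $z_j:=Y_j(j)$.
The slide $T_{\omega_j}$ adds $z_j\cv{\omega_j}$. The slide
$S_{\gamma_j}$ replaces $\cv{x\pi_j}$ by $\cv{x\pi_{j+1}}$, where
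$\pi_{r+1}=\gamma$, and fixes $\mathbb C^r$. By \eqref{eq:omega} we get
\[
\xi_{j+1}=\xi_j+n_jz_j,\qquad Y_{j+1}=Y_j+z_j\delta_j .
\]
In particular
\begin{equation}\label{eq:z}
z_i=Y(i)+\sum_{j<i}\delta_j(i)z_j ,
\end{equation}
so that $Y\mapsto(z_1,\ldots,z_r)$ is an invertible change of
coordinates. The image of our vector under $M(f)$ is
$\xi_{r+1}(\cv x+w)+Y_{r+1}$. It is equal to $t(\xi\cv x+Y)$ if and
only if
\[
(t-1)\,\xi=\sum_j n_jz_j
\qquad\text{and}\qquad
(t-1)\,Y=t\xi w+\sum_j z_j\delta_j .
\]
Since $1/(t-1)=u-1$, formula \eqref{eq:z} turns the second equation
into
\[
z_i=u\xi w_i+u\sum_{j<i}\delta_j(i)z_j+(u-1)\sum_{j>i}\delta_j(i)z_j .
\]
By acyclicity, the only solution of this system is $z_i=u\xi P_i(u)$.
Hence a non-zero eigenvector has $\xi\neq0$, and one exists exactly
when \eqref{eq:eigen} holds.
\end{proof}

\begin{defn}
Let $D\geq 0$, and let $\R[u]_{D}$ be the space of polynomials of
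degree at most $D$. Acyclic drifts are {\em centred in degree $D$} if
all $P_i$ belong to $\R[u]_D$, and if $u^D$ is an interior point of
the convex cone which they span in this space.
\end{defn}

\begin{prop}\label{prop:prescribe}
Let $\lambda$ be a Pisot unit of degree $d$. Assume that some tour
admits drifts which are centred in degree $D=d-2$. Then there is
$k_0\geq1$ such that, for every positive multiple $k$ of $k_0$, some
tour map has a transition matrix with spectral radius $\lambda^k$.
\end{prop}

\begin{proof}
The substitution $P(u)\mapsto(t-1)^DP\big(\frac t{t-1}\big)$ is a
linear isomorphism $\Q[u]_D\to\Q[t]_D$ which maps $u^D$ to $t^D$. Let
$R_j$ be the image of $P_j$. By hypothesis the map
\[
\Q^r\to\Q[t]_D,\qquad (n_1,\ldots,n_r)\mapsto\sum_j n_jR_j
\]
is onto, and $t^D$ is the image of a vector with strictly positive
coordinates. We can thus choose a linear right inverse $L$ such that
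all coordinates of $L(t^D)$ are positive. Choose an integer
$\Delta\geq1$ such that $\Delta L$ maps integer polynomials into
$\Z^r$.

Let $\lambda=\lambda_1,\ldots,\lambda_d$ be the conjugates of
$\lambda$, and let $C\in\mathrm{GL}_d(\Z)$ be the companion matrix of
its minimal polynomial. Consider even integers $k>0$ with
$C^k\equiv I$ modulo $\Delta$, and put
\[
\chi_k(t)=\det(tI-C^k)=\prod_{i=1}^d(t-\lambda_i^k),\qquad
q_k(t)=\frac{(t-1)^d-\chi_k(t)}{t}.
\]
Since $\det C^k=1$, the quotient $q_k$ is a polynomial of degree at
most $D$. Its coefficients are divisible by $\Delta$, so
$(n_1,\ldots,n_r):=L(q_k)$ is an integer vector. As $k\to\infty$ we
have $\lambda_i^k\to0$ for $i\geq2$. Hence $\lambda^{-k}q_k\to t^D$,
and $\lambda^{-k}L(q_k)\to L(t^D)$. For large $k$ the $n_j$ are
therefore large enough to be the multiplicities of a tour map $f$.

After multiplication by $(t-1)^{d-1}$, equation \eqref{eq:eigen} for
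$f$ reads $(t-1)^d=t\,q_k(t)$, that is, $\chi_k(t)=0$. By
Lemma~\ref{lem:eigen}, the eigenvalues of $M(f)$ other than $1$ are
the $\lambda_i^k$. It suffices to take for $k_0$ a large even multiple
of the order of $C$ modulo $\Delta$.
\end{proof}

\section{A supply of drifts}\label{sec:factory}

\begin{prop}\label{prop:drifts}
For all $N\geq3$ and $0\leq D\leq3N-6$ there is a tour which admits
drifts that are centred in degree $D$.
\end{prop}

We use the following closed paths in $H$, where $1\leq i\leq m$:
\begin{align*}
\sigma&=h_1\cdots h_{2m+1},\\
\sigma_i&=h_1\cdots h_i\;c_i\;h_{m+i+1}\cdots h_{2m+1},\\
\sigma_i'&=h_1\cdots h_{m+i}\;\bar c_i\;h_{i+1}\cdots h_{2m+1}.
\end{align*}
They satisfy
\begin{equation}\label{eq:sigma}
\cv{\sigma_i}+\cv{\sigma_i'}=2\cv\sigma+2\cv{c_i}.
\end{equation}

\subsection{Rank at least four}
Assume $m\geq2$ and take the tour
$\gamma=\sigma\sigma_1\cdots\sigma_m\tau$. The edges $e_1,\ldots,e_r$
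are then $h_1,\ldots,h_{2m+1},c_1,\ldots,c_m$. We reorder their
indices by exchanging the first two:
\[
(j_0,j_1,j_2,\ldots,j_{r-1})=(2,1,3,4,\ldots,r).
\]

\begin{lem}\label{lem:chain}
For $0\leq a\leq r-2$ there is a drift $\delta^0_{j_a}$ for $e_{j_a}$
whose coordinate $j_{a+1}$ is positive and whose coordinates
$j_0,\ldots,j_a$ vanish.
\end{lem}

\begin{proof}
In each case we give one or two detours and use the drift which they
define.

\smallskip\noindent
(a) For $h_2$ take the detour $\sigma_1h_1$. The drift is
$\cv{\sigma_1}$, which is positive on $h_1$ and vanishes on $h_2$.

\smallskip\noindent
(b) For $h_1$ take
$\bar h_{2m+1}\cdots\bar h_3\,c_2\,h_{m+3}\cdots h_{2m+1}$. The drift
is the crossing vector of this path, which is positive on $h_3$ and
vanishes on $h_1$ and $h_2$.

\smallskip\noindent
(c) For $h_j$ with $3\leq j\leq m$ take
$\bar h_{2m+1}\cdots\bar h_{j+1}\,c_j\,h_{m+j+1}\cdots h_{2m+1}\,\pi_j$.
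The drift is positive on $h_{j+1}$ and vanishes on $h_1,\ldots,h_j$.

\smallskip\noindent
(d) For $h_j$ with $m<j\leq2m$ put $i=j-m$ and take the two detours
\[
\bar h_{2m+1}\cdots\bar h_{j+1}\,\bar c_i\,h_{i+1}\cdots h_{j-1}
\qquad\text{and}\qquad \sigma_i\pi_j .
\]
The drift is $2\cv{h_{j+1}\cdots h_{2m+1}}+2\cv{c_i}$.

\smallskip\noindent
(e) For $h_{2m+1}$ take $\sigma_1$ and $\sigma_1'$, each without its
last edge. By \eqref{eq:sigma} the drift is $2\cv{c_1}$.

\smallskip\noindent
(f) For $e_j=c_i$ with $i<m$ write $\pi_j=\sigma\pi'$ and take
$\sigma_{i+1}\pi'$ and $\sigma'_{i+1}\pi'$. By \eqref{eq:sigma} the
drift is $2\cv{c_{i+1}}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drifts} for $N\geq4$]
Note that $D\leq r-1$. For an integer $s\geq1$ put
$\delta_{j_a}=s\,\delta^0_{j_a}$ if $a<D$, and $\delta_{j_a}=0$
otherwise. Every arrow has the form $j_a\to j_b$ with $a<b$ and $a<D$.
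Hence these drifts are acyclic and all $P_i$ have degree at most $D$.

We have $P_{j_0}=w_2>0$. For $1\leq a\leq D$ the unique longest
directed path ending at $j_a$ is $j_0\to j_1\to\cdots\to j_a$. In
\eqref{eq:P} its first arrow $2\to1$ contributes a factor $u-1$, and
each of its other arrows contributes a factor $u$. Therefore
\[
\lim_{s\to\infty}s^{-a}P_{j_a}=\kappa_a\,(u-1)u^{a-1}
\qquad\text{with }\kappa_a>0 .
\]
The polynomials $1,\,u-1,\,(u-1)u,\,\ldots,\,(u-1)u^{D-1}$ form a
basis of $\R[u]_D$, and their sum is $u^D$. So for large $s$ the
polynomials $P_{j_0},\ldots,P_{j_D}$ form a basis in which all
coordinates of $u^D$ are positive.
\end{proof}

\subsection{Rank three}
For $m=1$ the detour in (b) above does not exist, and we use a
different tour.

\begin{proof}[Proof of Proposition~\ref{prop:drifts} for $N=3$]
Write $c=c_1$. For $l\geq0$ consider the tour
\[
\gamma=h_1h_2\bar c\,h_2h_3\;(\sigma\sigma_1\sigma_1)^l\;\tau .
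\]
We have $(e_1,e_2,e_3,e_4)=(h_1,h_2,\bar c,h_3)$, and $w/l$ tends to
$w^0=(3,1,2,3)$ as $l\to\infty$. For every $l$ the following drifts
are available:
\[
\begin{array}{c|c|c|c}
j&\pi_j&\text{detours}&\text{drift}\\ \hline
1&\text{trivial}&\bar h_3\bar h_2c\,h_3&(0,1,1,2)\\
2&h_1&\bar h_3\bar c\ \text{ and }\ h_1c\,h_3h_1&(0,0,2,2)\\
4&h_1h_2\bar c\,h_2&h_1c\,\bar h_2c\,\bar h_2c&(0,0,2,0)
\end{array}
\]
For $D=0$ take all drifts to be zero, so that $P_i=w_i>0$. For
$D\geq1$ let $\delta_1,\delta_2,\delta_4$ be $a$, $b$ and $s$ times
the drifts in the table, and let $\delta_3=0$. Here $s\geq1$, and
$(a,b)$ is $(0,0)$, $(0,3)$ or $(2,3)$ according as $D$ is $1$, $2$ or
$3$. These drifts are acyclic, and their longest directed path has
length $D$.

We first evaluate \eqref{eq:P} with $w^0$ in place of $w$:
\[
P_1=3,\qquad P_2=1+auP_1,\qquad P_4=3+2auP_1+2buP_2 ,
\]
and $P_3/(2s)$ tends to $Q:=(u-1)P_4$ as $s\to\infty$. This gives:
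\[
\begin{array}{c|c|c|l}
D&P_2&P_4&\\ \hline
1&1&3&3u=Q+P_4\\
2&1&3+6u&6u^2=Q+\frac12P_4+\frac32P_2\\[2pt]
3&1+6u&3+18u+36u^2&36u^3=Q+\frac12P_4+P_2+\frac16P_1
\end{array}
\]
In each row the polynomials on the right hand side form a basis of
$\R[u]_D$. Hence, for a fixed large $s$, the polynomial $u^D$ is
interior to the cone spanned by the $P_i$. This is an open condition,
and the $P_i$ are linear in $w$. It thus also holds for the actual
vector $w$ once $l$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pisot}]
The degree $d$ of $\lambda$ satisfies $2\leq d\leq3N-4$.
Propositions~\ref{prop:drifts} and \ref{prop:prescribe} provide $k_0$
and, for each positive multiple $k$ of $k_0$, a tour map whose
transition matrix has spectral radius $\lambda^k$. The graph $\Gamma$
has rank $N$ and $2N-3$ vertices, so both assertions follow from
Propositions~\ref{prop:iwip} and \ref{prop:criterion}.
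\end{proof}

\section{An integer stretch factor}\label{sec:integer}

The field $\Q$ contains no Pisot unit and needs a separate example.

\begin{prop}\label{prop:three}
For every $N\geq3$ there is an iwip automorphism $\phi\in\Out(\FN)$
with $\lambda(\phi)=3$.
\end{prop}

\begin{proof}
Let $m=N-2$. Take a vertex $v_0$ with two loops $x$ and $y$. For
$1\leq i\leq m$ add an edge $b_i$ from $v_0$ to a new vertex $v_i$,
and a loop $a_i$ at $v_i$. The gates at $v_0$ are
\[
\{x,b_1,\ldots,b_m\},\qquad\{\bar x,\bar y\},\qquad\{y\},
\]
and the gates at the other vertices are singletons. For an integer
$k\geq2$ define $f$ as follows, where $1\leq i<m$:
\[
\begin{array}{lll}
y\mapsto a_1,& a_i\mapsto a_{i+1},& a_m\mapsto x,\\[2pt]
x\mapsto\bar b_1y\,b_1a_1^2,\quad&
b_i\mapsto\bar b_1y^{i+1}b_{i+1},\quad& b_m\mapsto\bar b_1\bar y^{\,k}.
\end{array}
\]
The images of the edges are legal. The map $f$ permutes the vertices
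cyclically, and it sends the three gates at each vertex bijectively to
those at the next one. So $f$ is a train track morphism. Put
$z_i=b_ia_i\bar b_i$. After a change of base point along $b_1$, the
basis $x,y,z_1,\ldots,z_m$ is mapped to
\[
yz_1^2,\quad z_1,\quad y^{i+1}z_{i+1}y^{-i-1}\ \ (1\leq i<m),\quad
y^{-k}xy^k .
\]
This is again a basis, so $f$ is a homotopy equivalence.

The directed graph of $M(f)$ contains the cycle
$y,a_1,\ldots,a_m,x,b_1,\ldots,b_m$ and a loop at $b_1$. Thus $M(f)$
is primitive. The turns $(b_1,y)$ and $(\bar y,b_1)$ crossed by $f(x)$
connect the gates at $v_0$, and their iterated images connect the
gates at the other vertices.

We check that $f$ is legalizing. If an illegal long turn starts with
two of the edges $x,b_1,\ldots,b_m$, then the images of these two
edges separate at a turn $(y,\bar y)$ or $(y,b_j)$, which is legal.
Otherwise it starts with $(\bar x,\bar y)$, and the image of the first
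branch begins with $\bar a_1^2\bar b_1\bar y\,b_1$. All non-degenerate
turns at $v_1$ are legal, so we may assume that the image of the
second branch also begins with $\bar a_1^2\bar b_1$. This branch then
begins with $\bar y^2e$ for some $e\in\{x,b_1,\ldots,b_m\}$, and its
image continues with $y$ or with $\bar y^2$. The two images separate
at $(\bar y,y)$ or at $(b_1,\bar y)$, and both turns are legal. Hence
Proposition~\ref{prop:criterion} applies for every $k\geq2$.

Finally, assign to the edges the integer lengths
\begin{gather*}
\ell(y)=1,\qquad \ell(a_i)=3^i,\qquad \ell(x)=3^{N-1},\qquad
\ell(b_1)=\tfrac12(3^N-7),\\
\ell(b_{i+1})=3\ell(b_i)-\ell(b_1)-(i+1)\qquad(1\leq i<m).
\end{gather*}
Since $\ell(b_1)\geq N$, induction gives $\ell(b_i)\geq\ell(b_1)$ for
all $i$. We may thus take $k=3\ell(b_m)-\ell(b_1)$. Then $f$
multiplies the length of every edge by $3$. So $M(f)$ has a positive
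left eigenvector with eigenvalue $3$, and this is its spectral radius.
\end{proof}

\section{Stretch factors and the rank of $\R$-trees}\label{sec:rank}

The following upper bound is a known consequence of \cite{GL}. We
include its short derivation and then finish the proof of
Theorem~\ref{thm:fields}.

\begin{prop}\label{prop:upper}
If $\phi\in\Out(\FN)$ is iwip, then $\lambda(\phi)$ has degree at most
$3N-4$.
\end{prop}

\begin{proof}
Put $\lambda=\lambda(\phi)$, and let $T$ be the forward limit tree of
$\phi$ (see \cite{GJLL} or \cite[\S8]{CL}). It carries a non-trivial
minimal very small action of $\FN$ whose translation lengths satisfy
$\|\phi(g)\|=\lambda\|g\|$. There are arbitrarily small positive
translation lengths, so the action is not free simplicial.

Let $V\subset\R$ be the $\Q$-span of the translation lengths. Gaboriau
and Levitt \cite{GL} proved that $\dim_\Q V\leq3N-3$ for every minimal
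very small action, and that equality is possible only for free
simplicial actions. Hence $\dim_\Q V\leq3N-4$. Since $\lambda V=V$,
the space $V$ is a non-zero vector space over $\Q(\lambda)$, and thus
$[\Q(\lambda):\Q]\leq\dim_\Q V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
The condition on the degree is necessary by
Proposition~\ref{prop:upper}. The field $\Q$ is realized by
Proposition~\ref{prop:three}.

Now let $2\leq[K:\Q]\leq3N-4$. By Dirichlet's unit theorem, $K$
contains a unit $\lambda>1$ whose images under all embeddings
$K\to\mathbb C$ other than the inclusion have modulus less than $1$.
No such embedding fixes a positive power of $\lambda$. Hence $\lambda$
is a Pisot unit and $\Q(\lambda^k)=K$ for all $k\geq1$. By
Theorem~\ref{thm:pisot}, some $\lambda^k$ is the stretch factor of an
iwip element of $\Out(\FN)$.

The last assertion follows since there are real number fields of every
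degree.
\end{proof}

\begin{rem}
Theorem~\ref{thm:pisot} and Proposition~\ref{prop:upper} show that,
for $N\geq3$, a Pisot unit has a power which is the stretch factor of
an iwip element of $\Out(\FN)$ if and only if its degree is at most
$3N-4$. We do not determine the set of stretch factors itself in a
given rank: the proof of Proposition~\ref{prop:prescribe} passes to a
power, and it uses both that $\lambda$ is a unit and that its other
conjugates are small.
\end{rem}

\end{document}
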